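\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\mathbf 1}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\title{The BPS limit of the Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 58E20, 35Q51, 81V35}
\keywords{Skyrme model, near-BPS Skyrmions, Gamma-convergence, prescribed
Jacobian, renormalized energy}

\begin{document}

\begin{abstract}
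We determine the limit of the generalized Skyrme model as the common
coefficient $\eps$ of its quadratic and quartic terms tends to zero. For the
pion mass potential, minimizers of degree $B$ converge to a spherical droplet
that minimizes a renormalized energy, and the leading correction to the BPS
mass is a multiple of $B^{1/3}\eps|\log\eps|$. For a large class of massless
potentials we prove, up to a splitting that cannot be avoided, Speight's
conjecture on near-BPS Skyrmions in the presence of the quartic term.
\end{abstract}

\maketitle

\section{Introduction}

The Skyrme model \cite{Sk} describes an atomic nucleus as a topological soliton
whose degree is the baryon number. It reproduces many qualitative features of
nuclei, but it binds them far too strongly. Adam, S\'anchez-Guill\'en and
Wereszczy\'nski \cite{ASW} noticed that the model made of only a sextic term
and a potential, now called the BPS Skyrme model, has no binding energy at all.
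It is also invariant under volume preserving diffeomorphisms of space, as one
expects of a drop of incompressible liquid. They proposed to treat the two
terms of the original model as a small perturbation. The resulting near-BPS
models have been used to fit nuclear masses, see \cite{BM} and the review
\cite{Rev}.

\smallskip

In mathematical terms, a field is a map $u:\R^3\to S^3$ that tends to a fixed
vacuum value at infinity. Let $f_u$ be the geodesic distance of $u$ from the
vacuum and let $J_u$ be the Jacobian of $u$. The energy is
\begin{equation}\label{energy}
E_\eps(u)=\int_{\R^3}\big(J_u^2+U(f_u)^2\big)\,dx+\eps F(u),\qquad
F(u)=\int_{\R^3}\big(|\nabla u|^2+\kappa|\nabla u\wedge\nabla u|^2\big)\,dx,
\end{equation}
where $\kappa>0$ is fixed. The standard choice of $U^2$ is the pion mass
potential
\begin{equation}\label{pion}
U(t)^2=2(1-\cos t).
\end{equation}
Higher powers of $1-\cos t$, which give no mass to the pions, are also common.
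On fields of degree $B$, completing the square gives
\begin{equation}\label{bog}
E_\eps(u)=\mu B+\int_{\R^3}\big(J_u-U(f_u)\big)^2dx+\eps F(u),\qquad
\mu:=8\pi\int_0^\pi U(t)\sin^2t\,dt.
\end{equation}
For $\eps=0$ and $B\ge1$ the minimizers are therefore the solutions of
$J_u=U(f_u)$, which are called BPS fields. They form an infinite dimensional
family. The problem is to decide which of them are selected as $\eps\to0$, and
at what cost in energy.

\smallskip

Speight \cite{Sp} conjectured that near-BPS Skyrmions converge to BPS fields
that are critical for the perturbation along their orbit under volume
preserving diffeomorphisms. He called such maps restricted harmonic when the
perturbation is the Dirichlet energy, and extended the notion to the functional
$F$. He also showed that the axially symmetric BPS fields used in nuclear
phenomenology are not restricted harmonic when $B\ge2$. Gudnason, Barsanti and
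Bolognesi \cite{GBB1,GBB2} built a formal perturbation scheme on this
conjecture, and numerical studies appear in \cite{GHS,GBB2}. The rigorous
results in \cite{E,EM,LY} concern the original model at fixed couplings. We
know of no earlier proof of convergence as $\eps\to0$. The potential
\eqref{pion} has an additional difficulty, because its symmetric BPS fields
have infinite Dirichlet energy. This is usually avoided by changing the
potential.

\smallskip

We solve the problem in every degree, with no assumption of symmetry or
regularity. For the potential \eqref{pion}, \emph{every} BPS field of nonzero
degree has infinite Dirichlet energy, and we show that
\begin{equation}\label{law}
\min_{\deg u=B}E_\eps(u)=\frac{256\pi}{15}\,B+4\pi(4B)^{1/3}\,\eps|\log\eps|
+c_B\,\eps+o(\eps).
\end{equation}
The constant $c_B$ is given by the minimum of a renormalized energy over BPS
fields. Minimizers converge to a BPS field that attains this minimum. Its
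support is exactly a ball, and inside the ball it satisfies Speight's equation.
In particular, the binding energy is asymptotic to a positive multiple of
$(B-B^{1/3})\,\eps|\log\eps|$. For massless potentials the first correction is
of order $\eps$, and almost minimizers converge to minimizers of $F$ among BPS
fields. In this case they may split into several pieces, and for some
potentials they do.

\smallskip

From the variational point of view, \eqref{bog} is a penalization of a Jacobian
constraint which degenerates at the vacuum, and \eqref{law} is a development by
$\Gamma$-convergence in the sense of \cite{AB}. The renormalized energy is
defined in the manner of \cite{BBH}, although here the logarithm comes from a
surface. The lower bound combines the coarea argument of \cite{Mo} with the
degree formula and the isoperimetric inequality. The splitting analysis is a
form of concentration-compactness \cite{L}, first applied to Skyrmions in
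\cite{E}. The delicate point is the upper bound, for which a boundary layer has
to be attached to a BPS field with no known regularity. We show in Lemmas
\ref{droplet} and \ref{edge} that finiteness of the renormalized energy alone
forces $f_u$ to be asymptotically radial near the edge of the support. This
allows us to produce the layer by a radial change of variables.

\subsection*{Plan of the paper}
Section \ref{secmain} contains the assumptions and the statements. Section
\ref{secprel} collects facts about Jacobians and BPS fields. The recovery
sequences are constructed in Section \ref{secapprox}. Section \ref{secproof}
contains the lower bounds and completes the proofs.

\section{Main result}\label{secmain}

\subsection*{Assumptions on the potential}
The function $U:[0,\pi]\to[0,\infty)$ is continuous, and positive on $(0,\pi]$.
We assume that one of the following holds as $t\to0$:
\begin{align}
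&U(t)=t+O(t^2),\tag{U1}\label{U1}\\
&U(t)=ct^s(1+o(1))\quad\text{for some $c>0$ and $1<s<9$}.\tag{U2}\label{U2}
\end{align}
Condition \eqref{U1} covers \eqref{pion}. Any other positive slope at $0$
reduces to it by a dilation of $\R^3$, which multiplies $\eps$ and $\kappa$ by
constants. Under \eqref{U1} we set $s=1$.

\subsection*{Some notation}
We regard $S^3\subset\R^4$ as the unit quaternions, with vacuum $\vac$. We set
\[
f_u:=\operatorname{dist}_{S^3}(u,\vac),\qquad
J_u:=\det(u,\partial_1u,\partial_2u,\partial_3u),\qquad
|\nabla u\wedge\nabla u|^2:=\sum_{i<j}|\partial_iu\wedge\partial_ju|^2,
\]
\[
e(u):=|\nabla u|^2+\kappa|\nabla u\wedge\nabla u|^2,\qquad
e'(u):=e(u)-|\nabla f_u|^2.
\]
Writing $u=(\cos f_u,\omega\sin f_u)$ with $\omega\in S^2$, we have
$e'(u)=\sin^2f_u\,|\nabla\omega|^2+\kappa|\nabla u\wedge\nabla u|^2$. The
admissible fields are
\[
X:=\{u\in H^1_{\rm loc}(\R^3,S^3):\ u-\vac\in L^6,\ F(u)<\infty\},\qquad
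X_B:=\{u\in X:\ \deg u=B\},
\]
where $\deg u:=\frac1{2\pi^2}\int J_u\,dx$. The integral converges because
$|J_u|\le Ce(u)$. We write $\Per$ for the perimeter and $1_E$ for the indicator
of a set $E$. The degree $B\ge1$ is fixed, and constants may depend on $B$, $U$
and $\kappa$.

\subsection*{Rescaled energies}
In view of \eqref{bog}, which follows from Lemma \ref{degree} below, we study
\[
G_\eps(u):=\frac1\eps\int_{\R^3}\big(J_u-U(f_u)\big)^2dx+F(u),\qquad
g_\eps(B):=\inf_{X_B}G_\eps .
\]
Thus $\inf_{X_B}E_\eps=\mu B+\eps g_\eps(B)$. Given $\eps_k\to0^+$, we call a
sequence $(u_k)\subset X_B$ \emph{almost minimizing} if
$G_{\eps_k}(u_k)-g_{\eps_k}(B)\to0$.

\subsection*{BPS fields}
The BPS fields of finite energy, and their least energy, are
\[
\BB_B:=\{u\in X_B:\ J_u=U(f_u)\text{ a.e.}\},\qquad K_B:=\inf_{\BB_B}F.
\]
We also need fields whose energy is finite only away from the vacuum. For
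$0<\delta\le\frac12$ define a $2$-Lipschitz map $T_\delta:S^3\to S^3$ by
\[
T_\delta(\cos t,\omega\sin t):=(\cos\theta_\delta(t),\omega\sin\theta_\delta(t)),
\qquad\theta_\delta(t):=\min\{t,2(t-\delta)^+\}.
\]
Let $\DD_B$ be the set of measurable $u:\R^3\to S^3$ such that
$T_\delta\circ u\in X_B$ for all $\delta\in(0,\frac12]$ and $J_u=U(f_u)$ a.e.\
in $\{f_u>0\}$. Here the derivatives of $u$ on $\{f_u>2\delta\}$ are those of
$T_\delta\circ u$. Lemma \ref{degree} shows that $T_\delta$ preserves the
degree, so $\BB_B\subset\DD_B$.

Let $O\subset\R^3$ be open, and let $u\in H^1_{\rm loc}(O,S^3)$ with
$e(u)\in L^1_{\rm loc}(O)$. Put $\mathbf g:=\nabla u^T\nabla u$ and
$\Sigma(u):=\mathbf g+\kappa\big((\tr\mathbf g)\mathbf g-\mathbf g^2\big)$. We
say that $u$ is \emph{restricted critical in $O$} if
\[
\int_O\Sigma(u):\nabla\xi\,dx=0\qquad\text{for all }\xi\in C_c^\infty(O,\R^3)
\text{ with }\dv\xi=0 .
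\]
Equivalently, $\dv\Sigma(u)$ is the gradient of a distribution. This is the
weak form of the condition in \cite{Sp}.

\subsection*{Renormalized energy}
For $0<t<\pi$ we set
\[
A(t):=4\pi B\sin^2t,\qquad
V(t):=\int_t^\pi\frac AU=:\frac{4\pi}3r(t)^3,\qquad
P:=4\pi r^2,\qquad\psi:=\frac{PU}{A}.
\]
Then $r'=-1/\psi$, and $\psi$ has a positive limit at $\pi$. Now assume
\eqref{U1}. Then $R:=r(0)$ is finite and proportional to $B^{1/3}$. We denote
by $\Omega$ the open ball of radius $R$ centered at the origin, and we put
\[
\Lambda:=\frac{4\pi R^4}{B},\qquad
\gamma_\eps:=\frac\Lambda4\Big(1+\log\frac{4B^2}{\eps R^4}\Big).
\]
The renormalized energy of $u\in\DD_B$ is
\begin{equation}\label{W}
W(u):=\lim_{\delta\to0}\Big(\int_{\{f_u>\delta\}}e(u)\,dx+\Lambda\log\delta\Big).
\end{equation}
The limit exists in $(-\infty,+\infty]$ by Lemma \ref{droplet}.

\subsection*{Statement of the main result}

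\begin{theorem}\label{massive}
Assume \eqref{U1} and let $B\ge1$. Then $W$ attains a finite minimum on
$\DD_B$, and
\begin{equation}\label{expansion}
g_\eps(B)=\gamma_\eps+\min_{\DD_B}W+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
Let $(u_k)$ be almost minimizing. Then, after translations and along a
subsequence, there is a minimizer $u$ of $W$ with the following properties.
\begin{enumerate}
\item[(i)] $\{f_u>0\}=\Omega$ up to a null set.
\item[(ii)] $u_k\to u$ in measure, $J_{u_k}\to U(f_u)$ in $L^2(\R^3)$, and
$1_{\{f_{u_k}>\delta\}}\nabla u_k\to1_{\{f_u>\delta\}}\nabla u$ in $L^2(\R^3)$
for every $\delta\in(0,1]$.
\item[(iii)] $u$ is restricted critical in $\Omega$, and
$\int_\Omega|\nabla u|^2dx=\infty$.
\end{enumerate}
\end{theorem}

For the potential \eqref{pion} one finds $\mu=256\pi/15$ and $R^3=4B$, so that
$\Lambda/4=4\pi(4B)^{1/3}$. These are the coefficients in \eqref{law}.

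\subsection*{Massless potentials}
Let $K_B^*$ be the least value of $K_{B_1}+\dots+K_{B_n}$ over all $n\ge1$ and
all positive integers $B_1,\dots,B_n$ with sum $B$.

\begin{theorem}\label{massless}
Assume \eqref{U2} and let $B\ge1$. Then $g_\eps(B)\to K_B^*<\infty$ as
$\eps\to0$. Let $(u_k)$ be almost minimizing. Along a subsequence, there are
positive integers $B_1,\dots,B_n$ with $\sum_iB_i=B$ and
$\sum_iK_{B_i}=K_B^*$, and points $a_k^i$ with $|a_k^i-a_k^j|\to\infty$ for
$i\ne j$, such that
\[
u_k(\cdot+a_k^i)\to u^i\qquad\text{strongly in }H^1_{\rm loc}(\R^3).
\]
Each $u^i$ minimizes $F$ on $\BB_{B_i}$ and is restricted critical in $\R^3$.
\end{theorem}

Both $n=1$ and $n=B$ occur, see Remark \ref{examples}. The theorems do not
require the infimum $g_\eps(B)$ to be attained, but they yield attainment when
there is no splitting.

\begin{corollary}\label{exist}
Let $B\ge1$. Assume either \eqref{U1}, or \eqref{U2} together with
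$K_B<\sum_iK_{B_i}$ for every partition of $B$ into at least two positive
integers. Then $E_\eps$ attains its minimum on $X_B$ for all small $\eps>0$.
\end{corollary}

\begin{remark}
The quartic term is used for the weak continuity of the Jacobian, and we do not
identify the limit when $\kappa=0$. Lemma \ref{layer} does not use that term.
Since $g_\eps(B)$ increases with $\kappa$, under \eqref{U1} the estimate
$g_\eps(B)=\frac\Lambda4|\log\eps|+O(1)$ also holds for $\kappa=0$, on the same
class $X_B$.
\end{remark}

\section{Preliminary results on Jacobians and BPS fields}\label{secprel}

The first two lemmas are in substance contained in \cite{E,EM}. We include
short proofs in the form that we need.

\begin{lemma}\label{degree}
Let $u\in X$. Then $\deg u\in\mathbb Z$, and for every bounded Borel function
$\chi$ on $[0,\pi]$,
\begin{equation}\label{degformula}
\int_{\R^3}\chi(f_u)J_u\,dx=4\pi\deg u\int_0^\pi\chi(t)\sin^2t\,dt .
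\end{equation}
\end{lemma}

\begin{proof}
For two components $u_a,u_b$ of $u$, the field
$\nabla u_a\times\nabla u_b=\curl(u_a\nabla u_b)$ is divergence-free and lies
in $L^1\cap L^2$. Hence, for smooth $\phi$,
\begin{equation}\label{divform}
\nabla\big(\phi(u)\big)\cdot(\nabla u_a\times\nabla u_b)
=\dv\big(\phi(u)\,\nabla u_a\times\nabla u_b\big).
\end{equation}
This function is integrable and is the divergence of an integrable field, so
its integral is zero. Thus $\int u^*d\beta=0$ for every smooth $2$-form $\beta$
on $S^3$. It follows that the image under $u$ of the measure $J_u\,dx$ is
$\deg u$ times the volume measure of $S^3$, which gives \eqref{degformula}. By
the area formula for approximately differentiable maps, the density of this
image measure is integer valued.
\end{proof}

\begin{lemma}\label{profiles}
Let $(u_k)\subset X_B$ be such that $F(u_k)+\|J_{u_k}\|_{L^2}$ is bounded.
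\begin{enumerate}
\item[(a)] A subsequence converges a.e. If $u_k\to u$ a.e., then $u\in X$, and
$\nabla u_k$, $\nabla u_k\wedge\nabla u_k$ and $J_{u_k}$ converge weakly in
$L^2$ to the corresponding quantities for $u$.
\item[(b)] Along a subsequence, there are points $a_k^1,\dots,a_k^n$ with
$|a_k^i-a_k^j|\to\infty$ for $i\ne j$, such that
$u_k(\cdot+a_k^i)\to u^i\in X$ a.e.\ and $\sum_i\deg u^i=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Sobolev inequality bounds $u_k-\vac$ in $L^6$, and Rellich's theorem
gives an a.e.\ convergent subsequence. The $2\times2$ minors converge as
distributions because of their curl form, hence weakly in $L^2$. By
\eqref{divform}, the $3\times3$ minors converge as distributions. Up to sign
they are the components of $J_{u_k}u_k$, so $J_{u_k}u_k\rightharpoonup J_uu$ in
$L^2$. Taking the scalar product with $u_k$ gives $J_{u_k}\rightharpoonup J_u$.

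(b) Let $H_k:=\{f_{u_k}>1\}$. The functions $(f_{u_k}-\frac12)^+$ are bounded
in $H^1(\R^3)$. The Sobolev inequality on the unit lattice cubes $Q$ therefore
gives $\sum_Q|H_k\cap Q|^{1/3}\le C$. Fix $\sigma>0$. At most
$C\sigma^{-1/3}$ cubes satisfy $|H_k\cap Q|\ge\sigma$, and the part of $H_k$ in
the other cubes has measure at most $C\sigma^{2/3}$. Along a subsequence, the
cubes of the first kind stay within a bounded distance of finitely many
mutually diverging points $a_k^i$. By (a) we may assume
$u_k(\cdot+a^i_k)\to u^i$ a.e.

Choose a continuous $\chi$ that vanishes on $[0,1]$ and satisfies
$4\pi\int_0^\pi\chi\sin^2=1$. By \eqref{degformula}, part (a) and the
Cauchy--Schwarz inequality, for all large $L$ we have
\[
\Big|B-\sum_i\int_{\{|x|<L\}}\chi(f_{u^i})J_{u^i}\,dx\Big|\le C\sigma^{1/3}.
\]
Hence $|B-\sum_i\deg u^i|\le C\sigma^{1/3}$. The left side is an integer, so it
vanishes if $\sigma$ is small.
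\end{proof}

Flows of divergence-free fields give variations that preserve the BPS equation
exactly. For smooth maps the following computation is in \cite{Sp}.

\begin{lemma}\label{flow}
Let $u\in H^1_{\rm loc}(O,S^3)$ satisfy $e(u)\in L^1_{\rm loc}(O)$ and
$J_u=U(f_u)$ a.e.\ in $O$. Let $\phi_t$ be the flow of a divergence-free field
$\xi\in C_c^\infty(O,\R^3)$. Then $u\circ\phi_t$ has the same properties, and
\[
\frac d{dt}\Big|_{t=0}\int_O\big(e(u\circ\phi_t)-e(u)\big)\,dx
=2\int_O\Sigma(u):\nabla\xi\,dx .
\]
\end{lemma}

\begin{proof}
Since $\det\nabla\phi_t=1$, we have $J_{u\circ\phi_t}=J_u\circ\phi_t$, which
proves the first claim. Next,
$e(u)=\tr\mathbf g+\frac\kappa2\big((\tr\mathbf g)^2-\tr\mathbf g^2\big)$.
After a change of variables, composition with $\phi_t$ replaces $\mathbf g$ by
$\mathbf M_t^T\mathbf g\,\mathbf M_t$, where
$\mathbf M_t=\nabla\phi_t\circ\phi_t^{-1}=\mathbf I+t\nabla\xi+O(t^2)$. The
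difference quotients of the integrand vanish off the support of $\xi$ and are
bounded by $Ce(u)$. We may therefore differentiate under the integral sign.
\end{proof}

\begin{lemma}\label{levels}
Let $u\in\DD_B$ and $f=f_u$. For every Borel function $\chi\ge0$,
\begin{equation}\label{distribution}
\int_{\{f>0\}}\chi(f)\,dx=\int_0^\pi\chi\,\frac AU\,dt .
\end{equation}
For $0<a<b\le\pi$,
\begin{equation}\label{calibration}
\int_{\{a<f\le b\}}|\nabla f|^2dx-\int_a^b\psi P\,dt
\ \ge\ 2\int_a^b\psi\,\big(\Per\{f>t\}-P\big)\,dt\ \ge\ 0 .
\end{equation}
Moreover, there is $u_B\in\DD_B$ for which equality holds throughout
\eqref{calibration} and $e'(u_B)$ is integrable on $\{f_{u_B}>0\}$. Under
\eqref{U2}, $u_B\in\BB_B$.
\end{lemma}

\begin{proof}
If $\chi$ is bounded and vanishes on $[0,2\delta]$, we obtain
\eqref{distribution} by applying \eqref{degformula} to $T_\delta\circ u$ and
$\chi/U$. The general case follows by monotone convergence. In particular
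$|\{f>t\}|=V(t)$, so $\Per\{f>t\}\ge P(t)$ by the isoperimetric inequality. Now
integrate
\begin{equation}\label{square}
|\nabla f|^2\ge2\psi(f)|\nabla f|-\psi(f)^2
\end{equation}
over $\{a<f\le b\}$. The coarea formula, \eqref{distribution} and
$\psi^2A/U=\psi P$ give \eqref{calibration}.

For $u_B$ we take the symmetric solution of \cite{ASW}. Let $f_0$ be the
inverse function of $r$, extended by zero if $r$ is bounded. Let
$\omega_B:S^2\to S^2$ multiply the longitude by $\pm B$, and set
\[
u_B(x):=\big(\cos f_0(|x|),\ \omega_B(x/|x|)\sin f_0(|x|)\big).
\]
The level sets are spheres and $|f_0'|=\psi(f_0)$, so equality holds in
\eqref{calibration}. With the appropriate sign, $J_{u_B}=\psi A/P=U$ on the
level $t$. On the same level,
\[
e'(u_B)\le C\,\frac{\sin^2t}{r^2}\Big(1+\psi^2+\frac{\sin^2t}{r^2}\Big),
\]
which is bounded away from $t=0$. As $t\to0$, the radius $r(t)$ has order $1$,
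$|\log t|^{1/3}$ or $t^{1-s/3}$, according as $s<3$, $s=3$ or $s>3$. By
\eqref{distribution}, $e'(u_B)$ is integrable for $1\le s<9$. For $1<s<9$ we
also find $\int_0^\pi\psi P<\infty$ and $u_B-\vac\in L^6$, so that
$u_B\in\BB_B$.
\end{proof}

\section{Approximation results}\label{secapprox}

In the first three lemmas of this section we assume \eqref{U1}. As $t\to0$,
\begin{equation}\label{asym}
R-r(t)=\frac{Bt^2}{2R^2}\big(1+O(t)\big),\qquad
\psi(t)=\frac{R^2}{Bt}\big(1+O(t)\big),\qquad
\psi(t)P(t)=\frac\Lambda t+O(1).
\end{equation}
The amplitude and the thickness of the boundary layer will be
\[
\tau:=\Big(\frac{\eps R^4}{B^2}\Big)^{1/4},\qquad
\ell:=\frac{B\tau^2}{2R^2}=\frac{\sqrt\eps}2 .
\]
Its energy is expressed through
\[
I(M):=\int_0^M\big(\sqrt{1+y^2}-y\big)\,dy=\frac14+\frac12\log(2M)+\rho(M),
\qquad\lim_{M\to\infty}\rho(M)=0.
\]
By the definition of $\gamma_\eps$,
\begin{equation}\label{gammaid}
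\Lambda I(M)=\gamma_\eps+\Lambda\log(\tau\sqrt M)+\Lambda\rho(M).
\end{equation}

\begin{lemma}\label{droplet}
Let $u\in\DD_B$ and $f=f_u$. Then $\int_{\{f>0\}}|\nabla f|^2dx=\infty$ and the
limit \eqref{W} exists. The functional $W$ is bounded below on $\DD_B$, and
$W(u_B)<\infty$. If $W(u)<\infty$, then after a translation $\{f>0\}=\Omega$ up
to a null set, and
\begin{equation}\label{finite}
\int_\Omega\Big(e'(u)+\zeta^2+\psi(f)^2\Big(1-\frac{|x|^2}{R^2}\Big)\Big)dx<\infty,
\qquad\text{where }\zeta:=\Big|\nabla f+\psi(f)\frac xR\Big| .
\end{equation}
In particular, $u\in H^1_{\rm loc}(\Omega,S^3)$ and
$e(u)\in L^1_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
By \eqref{calibration}, the quantity
\[
D(\delta):=\int_{\{f>\delta\}}|\nabla f|^2dx-\int_\delta^\pi\psi P\,dt
\]
is nonnegative and does not decrease as $\delta\downarrow0$. By \eqref{asym},
$\int_\delta^\pi\psi P+\Lambda\log\delta$ has a finite limit. Together with
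Lemma \ref{levels}, this proves the first assertions.

Suppose that $W(u)<\infty$. Then $e'(u)$ is integrable on $\{f>0\}$ and $D$ is
bounded. Since $\psi$ is not integrable at $0$, \eqref{calibration} gives
$\liminf_{t\to0}\Per\{f>t\}\le4\pi R^2$. The sets $\{f>t\}$ increase to
$\{f>0\}$, which has volume $|\Omega|$. By lower semicontinuity of the
perimeter and the equality case of the isoperimetric inequality, $\{f>0\}$ is a
ball. We translate it to $\Omega$.

Let $\Psi(t):=\int_\delta^{\max\{t,\delta\}}\psi$. Then $\Psi(f)\in H^1(\R^3)$
has compact support, so
\[
\int_{\{f>\delta\}}\psi(f)\nabla f\cdot x\,dx=-3\int_{\R^3}\Psi(f)\,dx
=-3\int_\delta^\pi\psi V\,dt=-\int_\delta^\pi\psi Pr\,dt .
\]
Expanding $\zeta^2$ and using \eqref{distribution}, we obtain
\[
\int_{\{f>\delta\}}\Big(\zeta^2+\psi(f)^2\Big(1-\frac{|x|^2}{R^2}\Big)\Big)dx
=D(\delta)+2\int_\delta^\pi\psi P\Big(1-\frac rR\Big)dt .
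\]
The right side is bounded by \eqref{asym}, which proves \eqref{finite}. It
follows that $e(u)$ is locally integrable in $\Omega$. Finally,
$T_\delta\circ u\to u$ uniformly and $|\nabla(T_\delta\circ u)|\le2|\nabla u|$,
so $u\in H^1_{\rm loc}(\Omega,S^3)$.
\end{proof}

Next we show that, near $\partial\Omega$, the value of $f$ nearly determines
the distance from the boundary.

\begin{lemma}\label{edge}
Let $u\in\DD_B$ satisfy $W(u)<\infty$ and $\{f>0\}=\Omega$, where $f=f_u$. Set
$p:=R-r(f)$ and $d:=(R-|x|)^+$. Then, as $h\to0$,
\begin{equation}\label{edge1}
\int_\Omega\big|\min\{p,h\}-\min\{d,h\}\big|\,dx=o(h^2).
\end{equation}
Moreover, if $N_h\subset\{0<d<h\}$ and $|N_h|=o(h)$, then
\begin{equation}\label{edge2}
\int_{N_h}f^2dx=o(h^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $p_h:=\min\{p,h\}$ and $d_h:=\min\{d,h\}$. In $\Omega$ we have
$\nabla p=\nabla f/\psi(f)$. On $\{0<p<h\}$ we have $\psi(f)\ge c/\sqrt h$ by
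\eqref{asym}. Hence
\[
|\nabla p_h|\le1+C\sqrt h\,\zeta\qquad\text{a.e.\ in }\Omega .
\]
The functions $(p_h-\sigma)^+$, $\sigma>0$, are therefore bounded in
$H^1(\R^3)$. Thus $p_h\in H^1(\R^3)$, and it vanishes outside $\Omega$. For
$x\ne0$ put
\[
m(x):=\int_{R-h}^R\zeta\big(\varrho\,x/|x|\big)\,d\varrho .
\]
By the Cauchy--Schwarz inequality and \eqref{finite},
\begin{equation}\label{msmall}
\int_{\{0<d<h\}}m^2dx\le Ch^2\int_{\{0<d<h\}}\zeta^2dx=o(h^2).
\end{equation}
Integrating along rays from $\partial\Omega$ gives $p_h\le d+C\sqrt h\,m$ a.e.\
in $\{0<d<h\}$. In the rest of $\Omega$ we have $p_h\le h=d_h$. By
\eqref{msmall}, it follows that $\int_\Omega(p_h-d_h)^+dx=o(h^2)$. The
functions $p$ and $d$ are equimeasurable by \eqref{distribution}, so
$\int p_h=\int d_h$. This proves \eqref{edge1}.

Similarly, $(f-\sqrt h)^+\in H^1(\R^3)$ vanishes outside $\Omega$, and its
gradient is bounded by $C/\sqrt h+\zeta$. Hence $f\le C\sqrt h+m$ a.e.\ in
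$\{0<d<h\}$. Now \eqref{edge2} follows from \eqref{msmall}.
\end{proof}

\begin{lemma}[Recovery sequence]\label{recovery}
Let $u\in\DD_B$ with $W(u)<\infty$. Then there are $u_\eps\in X_B$ such that
$u_\eps\to u$ in measure and
\[
\limsup_{\eps\to0}\big(G_\eps(u_\eps)-\gamma_\eps\big)\le W(u).
\]
\end{lemma}

\begin{proof}
We translate $u$ and use the notation of Lemma \ref{edge}. Fix
$0<\eta<\frac12$ and $M>1$. Until the last step, constants may depend on them.
Set
\[
\lambda(y):=\sqrt{1+y^{-2}}\quad\text{if }\eta^2<y<M,\qquad
\lambda(y):=1\quad\text{otherwise}.
\]
Let $\Phi(x):=\varphi(|x|)\,x/|x|$, where $\varphi(0)=0$ and
$\varphi'(\varrho)=\lambda\big((R-\varrho)/\ell\big)$. The map $\Phi$ is
bi-Lipschitz, uniformly for small $\eps$, and it is the identity on
$\{d\ge M\ell\}$. In $\Omega$ it stretches the radial direction by
$\lambda=\lambda(d/\ell)$, and $j:=\det\nabla\Phi=\lambda\,(1+O(\ell))$. Define
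\[
u_\eps:=T_{\eta\tau}\circ u\circ\Phi^{-1}\in X_B,\qquad
Z_\eps:=\{x\in\Omega:\ \min\{p,d\}<M\ell\}.
\]
Note that $|Z_\eps|\le C\ell$. We change variables by $\Phi$ in
$G_\eps(u_\eps)$. The complement of $\Omega$ contributes nothing.

\smallskip
\noindent\textbf{Step 1: the interior.}
Define $t_\eps$ by $R-r(t_\eps)=M\ell$. By \eqref{asym},
$t_\eps=\tau\sqrt M\,(1+o(1))$, which exceeds $2\eta\tau$ for small $\eps$. On
$\Omega\setminus Z_\eps$ we have $f\ge t_\eps$ and $u_\eps=u$. In particular
$u_\eps\to u$ in measure. The contribution of $\Omega\setminus Z_\eps$ is at
most
\begin{equation}\label{interior}
\int_{\{f\ge t_\eps\}}e(u)\,dx=W(u)-\Lambda\log(\tau\sqrt M)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Step 2: the layer.}
We have $e'(u_\eps)\circ\Phi\le Ce'(u)$. By \eqref{finite}, the term $e'$
therefore contributes $o(1)$ on $Z_\eps$. Write $\theta:=\theta_{\eta\tau}$ and
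$q(t):=\theta'(t)\sin^2\theta(t)/\sin^2t\in[0,2]$. Then
\[
J_{u_\eps}\circ\Phi=\frac{q(f)U(f)}j,\qquad
(\nabla f_{u_\eps})\circ\Phi=\theta'(f)\,(\nabla\Phi)^{-1}\nabla f .
\]
By \eqref{finite}, $\|\zeta\|_{L^2(Z_\eps)}\to0$. Also
$\theta'(f)^2\psi(f)^2\le C/\ell$, so $\theta'(f)\psi(f)$ is bounded in
$L^2(Z_\eps)$. We may thus replace $\nabla f$ by $-\psi(f)x/R$, at the cost of
an error $o(1)$. Up to $o(1)$, the contribution of $Z_\eps$ is at most
\begin{equation}\label{layerint}
\int_{Z_\eps}\Big[\frac j\eps\Big(\frac{q(f)U(f)}j-U(\theta(f))\Big)^2
+\frac j{\lambda^2}\,\theta'(f)^2\psi(f)^2\Big]dx .
\end{equation}
The integrand is bounded by $C(f^2/\ell^2+1/\ell)$.

Apply \eqref{edge1} with $h=(M+1)\ell$. It gives numbers $\sigma_\eps\to0$ such
that the set $N_\eps:=\{x\in Z_\eps:|p-d|>\sigma_\eps\ell\}$ has measure
$o(\ell)$. This set contributes $o(1)$ to \eqref{layerint}. Indeed,
$f^2\le C\ell$ where $p<M\ell$, and \eqref{edge2} applies where $d<M\ell$.

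On $Z_\eps\setminus N_\eps$ put $y:=d/\ell$. There $y<M+\sigma_\eps$, and
$f/\tau=\sqrt y+o(1)$ uniformly, by \eqref{asym}. Hence $\eps/\tau^2$ times the
integrand is bounded, and for $y\notin\{\eta^2,4\eta^2,M\}$ it converges to a
limit $w(y)$. The limit vanishes for $y<\eta^2$. For $\eta^2<y<4\eta^2$ we have
$w(y)\le4\lambda y+4/(\lambda y)\le10$. For $4\eta^2<y<M$,
\[
w(y)=\lambda y\Big(\frac1\lambda-1\Big)^2+\frac1{\lambda y}
=2\big(\sqrt{1+y^2}-y\big).
\]
Since $4\pi R^2\ell\,\tau^2/\eps=\Lambda/2$, the upper limit of
\eqref{layerint} is at most $\Lambda I(M)+15\Lambda\eta^2$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Adding \eqref{interior} and using \eqref{gammaid}, we obtain
\[
\limsup_{\eps\to0}\big(G_\eps(u_\eps)-\gamma_\eps\big)
\le W(u)+\Lambda\rho(M)+15\Lambda\eta^2 .
\]
A diagonal argument with $\eta\to0$ and $M\to\infty$ ends the proof.
\end{proof}

For massless potentials the upper bound only requires us to place fields far
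apart. We use Skyrme's product ansatz. For the original model the resulting
inequality is in \cite{E}.

\begin{lemma}\label{subadd}
Assume \eqref{U2}. Then $g_\eps(B'+B'')\le g_\eps(B')+g_\eps(B'')$ for all
$\eps>0$ and $B',B''\ge1$.
\end{lemma}

\begin{proof}
Take $u\in X_{B'}$ and $v\in X_{B''}$ with finite $G_\eps$. By \eqref{bog},
$U(f_u),U(f_v)\in L^2$. Put $v_a:=v(\cdot-a)$, and let $z_a:=uv_a$ be the
quaternion product. Let $\mathbf L$ and $\mathbf M$ be the $3\times3$ matrices
with columns $u^{-1}\partial_iu$ and $(\partial_iv_a)v_a^{-1}$. Then
\[
|\nabla z_a|=|\mathbf L+\mathbf M|,\qquad
|\nabla z_a\wedge\nabla z_a|=|\cof(\mathbf L+\mathbf M)|,\qquad
J_{z_a}=\det(\mathbf L+\mathbf M).
\]
The same formulas hold for $u$ with $\mathbf L$ and for $v_a$ with $\mathbf M$.
The mixed terms in the cofactor and in the determinant are bounded by
$C\sqrt{e(u)e(v_a)}$. They tend to zero in $L^1$ as $|a|\to\infty$. The
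function $a\mapsto\int e(u)e(v_a)\,dx$ is integrable, so they also tend to zero
in $L^2$ along some sequence $|a|\to\infty$. Along it, $z_a\in X_{B'+B''}$
eventually, because the degree is an integer.

Since $f_{z_a}\le f_u+f_{v_a}$, assumption \eqref{U2} gives
$U(f_{z_a})\le C\big(U(f_u)+U(f_{v_a})\big)$. Treating separately large balls
around $0$ and $a$, and their complement, we find that
$U(f_{z_a})-U(f_u)-U(f_{v_a})\to0$ in $L^2$. Two $L^2$ functions become
orthogonal when they are translated apart. Hence
$G_\eps(z_a)\to G_\eps(u)+G_\eps(v)$ along the chosen sequence.
\end{proof}

\section{Proof of the main result}\label{secproof}

We recall the stability of the isoperimetric inequality.

\begin{lemma}[\cite{FMP}]\label{iso}
There is $C>0$ such that every set $H\subset\R^3$ of finite positive measure
admits a ball $H_*$ of the same measure with
\[
\Big(\frac{|H\triangle H_*|}{|H|}\Big)^2\le C\Big(\frac{\Per H}{\Per H_*}-1\Big).
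\]
\end{lemma}

For a sequence $(u_k)$ we abbreviate $f_k:=f_{u_k}$ and $J_k:=J_{u_k}$. We also
write $Y(u):=(\nabla u,\sqrt\kappa\,\nabla u\wedge\nabla u)$, so that
$e(u)=|Y(u)|^2$.

\begin{lemma}[Energy of the layer]\label{layer}
Assume \eqref{U1}. Let $\eps_k\to0$, and let $u_k\in X_B$ satisfy
$G_{\eps_k}(u_k)=O(|\log\eps_k|)$. Put $\beta_k:=\|J_k-U(f_k)\|_{L^2}$. Then
\begin{equation}\label{perlower}
|\{f_k>t\}|\ge V(t)-\frac{C\beta_k}t,\qquad
\Per\{f_k>t\}\ge P(t)-\frac{C\beta_k}t\qquad\text{for }0<t\le1 .
\end{equation}
For each fixed $\delta\in(0,1]$, as $k\to\infty$,
\begin{equation}\label{lower}
G_{\eps_k}(u_k)-\gamma_{\eps_k}\ge\int_{\{f_k>\delta\}}e(u_k)\,dx
+\Lambda\log\delta-C\delta-o(1).
\end{equation}
The constant $C$ depends only on $U$ and $B$.
\end{lemma}

\begin{proof}
We omit the index $k$. By \eqref{degformula},
\[
V(t)-|\{f>t\}|=\int_{\{f>t\}}\frac{J-U(f)}{U(f)}\,dx .
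\]
If the left side is positive, the domain of integration has measure at most
$V(0)$, and the right side is at most $C\beta/t$. This is the first inequality
in \eqref{perlower}. The second follows because the isoperimetric inequality
gives $\Per\{f>t\}\ge P(t)\min\{1,|\{f>t\}|/V(t)\}$, and $V(t)\ge V(1)>0$.

Let $S:=\sqrt{A^2+\eps P^2}$. With $U,A,P,S$ evaluated at $f$, we have
pointwise
\[
(J-U)^2+\eps|\nabla f|^2\ \ge\ 2U\sqrt{J^2+\eps|\nabla f|^2}-2UJ
\ \ge\ 2U\,\frac{AJ+\eps P|\nabla f|}S-2UJ .
\]
Divide by $\eps$ and integrate over $\{a<f\le\delta\}$. Use \eqref{degformula}
for the terms with $J$, and the coarea formula with \eqref{perlower} for the
term with $|\nabla f|$. Letting $a\to0$ gives
\begin{equation}\label{twoterms}
G_\eps(u)-\int_{\{f>\delta\}}e(u)\,dx\ \ge\
\int_0^\delta\frac{2UP^2}{S+A}\,dt-C\beta\int_0^\delta\frac{UP}{tS}\,dt .
\end{equation}
On $(0,1]$ we have $S\ge c(t^2+\sqrt\eps)$, so the last term is
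$O(\beta\eps^{-1/4})$. It tends to zero because $\beta^2=O(\eps|\log\eps|)$.
Uniformly in $\eps$,
\[
\frac{2UP^2}{S+A}=\frac{2\Lambda t}{\sqrt{t^4+\tau^4}+t^2}\,\big(1+O(t)\big)
=\frac{2\Lambda t}{\sqrt{t^4+\tau^4}+t^2}+O(1).
\]
The substitution $y=t^2/\tau^2$ shows that the first integral on the right of
\eqref{twoterms} equals $\Lambda I(\delta^2/\tau^2)+O(\delta)$. Now
\eqref{lower} follows from \eqref{gammaid}.
\end{proof}

\begin{lemma}[Compactness and lower bound]\label{compact}
Assume \eqref{U1}. Let $\eps_k\to0$, and let $u_k\in X_B$ be such that
$G_{\eps_k}(u_k)-\gamma_{\eps_k}$ is bounded above. After translations and
along a subsequence, $u_k$ converges a.e.\ and in measure to some $u\in\DD_B$
with $\{f_u>0\}=\Omega$ up to a null set. Moreover,
\begin{equation}\label{weak}
1_{\{f_k>\delta\}}Y(u_k)\rightharpoonup1_{\{f_u>\delta\}}Y(u)
\quad\text{in }L^2\quad\text{for every }\delta\in(0,1],
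\end{equation}
and $W(u)\le\liminf_k\big(G_{\eps_k}(u_k)-\gamma_{\eps_k}\big)$.
\end{lemma}

\begin{proof}
By \eqref{lower}, there is $C$ independent of $\delta\in(0,1]$ such that
\begin{equation}\label{bound}
\limsup_{k\to\infty}\int_{\{f_k>\delta\}}e(u_k)\,dx\le\Lambda|\log\delta|+C .
\end{equation}
By \eqref{bog}, $J_k$ and $U(f_k)$ are bounded in $L^2$. In particular
$|\{f_k>\delta\}|$ is bounded for each $\delta$.

\smallskip
\noindent\textbf{Step 1: the superlevel sets approach a ball.}
Since $\beta_k\to0$, formula \eqref{degformula} gives
\[
\int_{\{\delta<f_k\le1\}}\psi(f_k)^2dx
=\int_{\{\delta<f_k\le1\}}\frac{\psi(f_k)^2}{U(f_k)}\,J_k\,dx+o(1)
=\int_\delta^1\psi P\,dt+o(1).
\]
Integrate \eqref{square}, written for $f_k$, over the same set. With
\eqref{bound} and \eqref{asym} we obtain
\[
\limsup_{k\to\infty}\int_\delta^1\psi\,\big(\Per\{f_k>t\}-P\big)\,dt\le C .
\]
By \eqref{perlower}, the negative part of the integrand tends to zero uniformly
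on $[\delta,1]$. Also $\int_\delta^{\sqrt\delta}\psi\ge c|\log\delta|$. So for
$\delta<1$ and large $k$ there is $t\in(\delta,\sqrt\delta)$ with
\[
\Per\{f_k>t\}\le4\pi R^2+\frac C{|\log\delta|},\qquad
|\{f_k>t\}|\ge V(\sqrt\delta)-\delta .
\]
A diagonal choice gives levels $t_k\to0$ such that the sets
$H_k:=\{f_k>t_k\}$ satisfy $\limsup\Per H_k\le4\pi R^2$ and
$\liminf|H_k|\ge|\Omega|$. By Lemma \ref{iso}, we can translate $u_k$ so that
$|H_k\triangle\Omega|\to0$. Consequently
\begin{equation}\label{tight}
|\{f_k>\delta\}\setminus\Omega|\to0\qquad\text{for every }\delta>0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the limit belongs to $\DD_B$.}
By \eqref{bound}, Lemma \ref{profiles}(a) applies to $T_\delta\circ u_k$ for
each $\delta\le\frac12$. Since $|T_\delta\circ u_k-u_k|\le\delta$, a diagonal
subsequence of $(u_k)$ converges a.e.\ to a map $u$. By \eqref{tight},
$u=\vac$ outside $\Omega$, and the convergence holds in measure on $\R^3$.

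The same lemma gives $T_\delta\circ u\in X$ and
$J_{T_\delta\circ u_k}\rightharpoonup J_{T_\delta\circ u}$ in $L^2$. By
\eqref{tight}, the integral of $J_{T_\delta\circ u_k}$ outside $\Omega$ tends
to zero. Hence $\deg(T_\delta\circ u)=B$. If $\chi$ is continuous and vanishes
on $[0,2\delta]$, then
\[
\chi(f_k)\big(J_{T_\delta\circ u_k}-U(f_k)\big)=\chi(f_k)\big(J_k-U(f_k)\big)
\to0\quad\text{in }L^2 .
\]
Passing to the weak limit shows that $J_u=U(f_u)$ a.e.\ in $\{f_u>2\delta\}$.
Thus $u\in\DD_B$. The set $\{f_u>0\}\subset\Omega$ has measure $|\Omega|$ by
\eqref{distribution}, so it equals $\Omega$ up to a null set.

\smallskip
\noindent\textbf{Step 3: the lower bound.}
The set $\{f_u=\delta\}$ is null by \eqref{distribution}, so
$1_{\{f_k>\delta\}}\to1_{\{f_u>\delta\}}$ a.e. Together with the weak
convergence of $Y(T_{\delta/2}\circ u_k)$, this gives \eqref{weak}. By
\eqref{lower} and lower semicontinuity of the norm,
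\[
\liminf_{k\to\infty}\big(G_{\eps_k}(u_k)-\gamma_{\eps_k}\big)
\ge\int_{\{f_u>\delta\}}e(u)\,dx+\Lambda\log\delta-C\delta .
\]
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{massive}]
Lemmas \ref{droplet} and \ref{recovery} give
$\limsup_{\eps\to0}(g_\eps(B)-\gamma_\eps)\le\inf_{\DD_B}W\in\R$. Let
$\eps_k\to0$ be arbitrary and let $(u_k)$ be almost minimizing. Lemma
\ref{compact} provides a subsequence and a limit $u\in\DD_B$ that satisfies
(i), with
\[
W(u)\le\liminf_k\big(g_{\eps_k}(B)-\gamma_{\eps_k}\big)
\le\limsup_k\big(g_{\eps_k}(B)-\gamma_{\eps_k}\big)\le\inf_{\DD_B}W .
\]
Hence $u$ minimizes $W$. Since $(\eps_k)$ was arbitrary, \eqref{expansion}
follows.

To prove (ii), let $0<\delta'<\delta\le1$. By \eqref{weak} and \eqref{lower},
\[
\limsup_k\big\|1_{\{f_k>\delta'\}}Y(u_k)-1_{\{f_u>\delta'\}}Y(u)\big\|_{L^2}^2
\le W(u)-\Lambda\log\delta'-\int_{\{f_u>\delta'\}}e(u)\,dx+C\delta'.
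\]
Multiplying the function inside the norm by $1_{\{f_k>\delta\}}$ and using
dominated convergence, we may replace $\delta'$ by $\delta$ on the left. The
right side tends to zero with $\delta'$, so the convergence in \eqref{weak} is
strong. Next, by \eqref{degformula} and \eqref{distribution},
\[
\int U(f_k)^2dx=\int U(f_k)J_k\,dx+o(1)=\int_0^\pi UA\,dt+o(1)
=\int U(f_u)^2dx+o(1).
\]
As $U(f_k)\to U(f_u)$ a.e., the convergence holds in $L^2$. Since
$\beta_k\to0$, also $J_k\to U(f_u)$ in $L^2$.

It remains to prove (iii). By Lemma \ref{droplet},
$\int_\Omega|\nabla u|^2dx=\infty$ and Lemma \ref{flow} applies in $\Omega$.
Let $\phi_t$ be the flow of a divergence-free $\xi\in C_c^\infty(\Omega,\R^3)$.
Then $u\circ\phi_t\in\DD_B$, and
\[
0\le W(u\circ\phi_t)-W(u)=\int_\Omega\big(e(u\circ\phi_t)-e(u)\big)\,dx .
\]
The derivative at $t=0$ vanishes, so $u$ is restricted critical in $\Omega$.
\end{proof}

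\begin{proof}[\bf Proof of Theorem \ref{massless}]
By Lemma \ref{levels}, $K_b$ is finite for every $b\ge1$. Since
$g_\eps(b)\le K_b$, Lemma \ref{subadd} gives $g_\eps(B)\le K_B^*$.

Let $(u_k)$ be almost minimizing. Then $F(u_k)$ and $\|J_k\|_{L^2}$ are
bounded, and $J_k-U(f_k)\to0$ in $L^2$. The limits $u^i$ given by Lemma
\ref{profiles}(b) therefore satisfy $J_{u^i}=U(f_{u^i})$. Their degrees $B_i$
are nonnegative and have sum $B$. We discard those of degree zero. Lower
semicontinuity on large disjoint balls around the points $a_k^i$ yields
\[
K_B^*\le\sum_iK_{B_i}\le\sum_iF(u^i)\le\liminf_kF(u_k)
\le\limsup_kG_{\eps_k}(u_k)\le K_B^* .
\]
All these inequalities are equalities. Hence $g_\eps(B)\to K_B^*$, and $u^i$
minimizes $F$ on $\BB_{B_i}$. Moreover $F(u_k)\to\sum_iF(u^i)$, so no $L^2$ norm
is lost in the weak convergence of the gradients on any ball. The convergence
is thus strong in $H^1_{\rm loc}$. Finally, the flows of Lemma \ref{flow}
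preserve $\BB_{B_i}$, so $u^i$ is restricted critical in $\R^3$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{exist}]
For small $\eps$ we have $g_\eps(B)<2\mu/\eps$, and
\begin{equation}\label{strict}
g_\eps(B)<\sum_ig_\eps(B_i)
\end{equation}
for every partition of $B$ into at least two positive integers. Under
\eqref{U1} this follows from \eqref{expansion}, because $\Lambda$ is a positive
multiple of $B^{1/3}$. Under \eqref{U2} it follows from Theorem \ref{massless}
and the hypothesis.

Fix such an $\eps$, and apply Lemma \ref{profiles} to a minimizing sequence for
$g_\eps(B)$. By lower semicontinuity, the limits satisfy
$\sum_iG_\eps(u^i)\le g_\eps(B)$ and $\sum_i\deg u^i=B$. The inequality
$(J-U)^2\ge-4JU$ and \eqref{degformula} give
$G_\eps(u^i)\ge-2\mu\deg(u^i)/\eps$, so no degree is negative. By
\eqref{strict}, only one degree is positive. The corresponding $u^i$ has degree
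$B$ and is a minimizer.
\end{proof}

\begin{remark}\label{examples}
Splitting cannot be excluded in Theorem \ref{massless}. Let
$U(t)=(1-\cos t)^3$. For $u\in\BB_B$, the inequality
$e(u)\ge3J_u^{2/3}+3\kappa J_u^{4/3}$ and \eqref{distribution} give
\[
F(u)\ge12\pi B\int_0^\pi\big(U^{-1/3}+\kappa U^{1/3}\big)\sin^2t\,dt ,
\]
with equality exactly when $u$ is weakly conformal. Inverse stereographic
projection belongs to $\BB_1$ and gives equality. Hence $K_B^*=BK_1$, and every
limit $u^i$ is weakly conformal. Its Jacobian is bounded, so it is Lipschitz.
By Liouville's theorem \cite{Re}, a nonconstant, orientation preserving, weakly
conformal Lipschitz map from $\R^3$ to $S^3$ is a M\"obius map. Thus $B_i=1$
for all $i$, and $n=B$.

In the opposite direction, let $U(t)=(2\sin\frac t2)^s$ with $1<s\le2$. Then
$\int_0^\pi\psi P=c_sB^{1/3}$, where $c_s\to\infty$ as $s\to1$. Lemma
\ref{levels} and the bound on $e'(u_B)$ in its proof give
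$K_B=c_sB^{1/3}+O(1)$, uniformly in $s$. For a given $B$ and $s$ close to $1$,
the hypothesis of Corollary \ref{exist} therefore holds, and $n=1$.
\end{remark}

\end{document}
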